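\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\MTP}{\ensuremath{\mathrm{MTP}_2}}
\allowdisplaybreaks

\title{Infinitely Divisible Multivariate Gamma Distributions Need Not Be Totally Positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
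Infinitely divisible multivariate gamma densities are known to be multivariate totally positive of order two when the shape parameter $\alpha$ is $1/2$ or $1$. We show that this fails for every other $\alpha\in(0,1)$. For the same $\alpha$, the Koteljanskii inequality for $\alpha$-permanents of symmetric inverse $M$-matrices fails as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Q$ be a \textit{symmetric $M$-matrix} of size $n$, i.e. a real positive definite matrix with nonpositive off-diagonal entries. It determines a convolution semigroup of probability measures on the positive orthant, which goes back to Krishnamoorthy and Parthasarathy \cite{KP}.

\begin{definition}
For $\alpha>0$, the \textit{multivariate gamma density} $g_{\alpha,Q}$ is the continuous probability density on $(0,\infty)^n$ such that
\[
\int e^{-\bm t\cdot\bm y}g_{\alpha,Q}(\bm y)\,\mathrm d\bm y=\det\big(I+Q^{-1}\diag(\bm t)\big)^{-\alpha},\qquad \bm t\in[0,\infty)^n.
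\]
\end{definition}

By the theorems of Griffiths \cite{RCG} and Bapat \cite{Bapat}, these are all the infinitely divisible multivariate gamma distributions with a positive definite matrix parameter. If $2\alpha$ is an integer, $g_{\alpha,Q}$ is the density of the diagonal of a Wishart matrix. In general it is the density of a permanental vector \cite{VJ} and, after rescaling the coordinates, of the occupation field of a Markov loop soup of intensity $\alpha$ \cite{LeJan}.

We are concerned with the following strong form of positive dependence.

\begin{definition}
A positive function $g$ on $(0,\infty)^n$ is \textit{multivariate totally positive of order two} (\MTP) if
\[
g(\bm y\vee\bm y')\,g(\bm y\wedge\bm y')\geq g(\bm y)\,g(\bm y')
\]
for all $\bm y,\bm y'$. Here $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. This is also called the \textit{FKG lattice condition}.
\end{definition}

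\begin{theorem}[{\cite{KR81}, \cite[Proposition 2.2]{Sra}}]\label{known}
If $\alpha=1/2$ or $\alpha=1$, then $g_{\alpha,Q}$ is \MTP{} for every symmetric $M$-matrix $Q$.
\end{theorem}

The case $\alpha=1/2$ was proved by Karlin and Rinott in 1981. The case $\alpha=1$ can be found in a recent paper of Sra, who used it to prove a Koteljanskii inequality for permanents. For every $\alpha>0$ the distribution is associated, since it is the law of an increasing function of a Poisson process. Association is the main consequence of \MTP, which leads to the following problem.

\begin{problem}\label{problem}
Is $g_{\alpha,Q}$ \MTP{} for every $\alpha>0$ and every symmetric $M$-matrix $Q$?
\end{problem}

To our knowledge, the answer was not known for any $\alpha$ other than $1/2$ and $1$. In this paper, we answer Problem \ref{problem} in the negative, and we decide every shape parameter in $(0,1]$.

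\begin{theorem}\label{main}
Let $0<\alpha\leq1$. Then $g_{\alpha,Q}$ is \MTP{} for all symmetric $M$-matrices $Q$ if and only if $\alpha\in\{1/2,1\}$. More precisely, the following hold.

\noindent(1) If $0<\alpha<1/2$, there is a counterexample of size $4$.

\noindent(2) If $1/2<\alpha<1$, there is a counterexample whose graph is a subdivision of the complete graph $K_4$.
\end{theorem}

Here the graph of $Q$ has an edge $\{i,j\}$ when $Q_{ij}<0$. Thus total positivity, which holds at time $1/2$ of the semigroup, can be lost afterwards and still be recovered at time $1$.

For a square matrix $G$, let $\per_\alpha(G)=\sum_\pi\alpha^{\mathrm{cyc}(\pi)}\prod_iG_{i\pi(i)}$ be its \textit{$\alpha$-permanent}, where $\mathrm{cyc}(\pi)$ is the number of cycles of the permutation $\pi$. The \textit{Koteljanskii inequality} for $\alpha$-permanents is
\begin{equation}\label{kot}
\per_\alpha(G_{S\cup T})\per_\alpha(G_{S\cap T})\geq\per_\alpha(G_S)\per_\alpha(G_T),
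\end{equation}
where $G_S$ is the principal submatrix indexed by $S$ and $\per_\alpha(G_\varnothing)=1$.

\begin{corollary}\label{cor}
Let $0<\alpha\leq1$. Then \eqref{kot} holds for all inverses $G$ of symmetric $M$-matrices and all $S,T$ if and only if $\alpha\in\{1/2,1\}$.
\end{corollary}

Both results are obtained by varying the dimension of the spins in the $O(N)$ model. In Subsection \ref{subdef} we consider an entire function $Z_\alpha(J)$ of the couplings $J_e$, where $e$ runs through the two-element subsets of $\{1,\dots,n\}$. When $N=2\alpha$ is an integer, it is the partition function of $n$ unit spins in $\mathbb R^N$. The next theorem holds for all shape parameters.

\begin{theorem}\label{equiv}
For each $\alpha>0$, the following are equivalent.

\noindent(a) $g_{\alpha,Q}$ is \MTP{} for all symmetric $M$-matrices $Q$.

\noindent(b) $\partial_e\partial_f\log Z_\alpha(J)\geq0$ for all $n$, all nonnegative couplings $J$ and all $e,f$, possibly equal.

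\noindent(c) \eqref{kot} holds for all inverses $G$ of symmetric $M$-matrices and all $S,T$.
\end{theorem}

\begin{remark}
For $\alpha=1$, the route (b)$\Rightarrow$(a)$\Rightarrow$(c) is the one taken in \cite{Sra}. Our counterexamples rely on the converse implications.
\end{remark}

We do not decide any $\alpha>1$. For an integer $N=2\alpha\geq3$, statement (b) is the second Griffiths inequality for two spin pairs in the $O(N)$ ferromagnet, a well-known problem in statistical mechanics. The obstruction that proves Theorem \ref{main}(2) is a positive multiple of $(\alpha-1)(2\alpha-1)$, so it disappears for $\alpha>1$.

\begin{question}
Do the statements of Theorem \ref{equiv} hold exactly for $\alpha\in\{1/2\}\cup[1,\infty)$?
\end{question}

Section \ref{sec2} collects the known facts that we use. In Section \ref{sec3}, we introduce $Z_\alpha$ and prove Theorem \ref{equiv} and Theorem \ref{main}(1). Section \ref{sec4} contains the proof of Theorem \ref{main}(2), which completes the proofs of Theorem \ref{main} and Corollary \ref{cor}.

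\begin{notation}
(1) Boldface letters are tuples, $\bm y^{\bm k}=\prod_iy_i^{k_i}$, and $\mathbb N=\{0,1,2,\dots\}$. (2) $(a)_k=a(a+1)\cdots(a+k-1)$. (3) $\mathcal J_n$ is the set of symmetric $n\times n$ matrices with nonnegative entries and zero diagonal. (4) For $e=\{i,j\}$, $J_e=J_{ij}=J_{ji}$ is a single variable and $\partial_e=\partial/\partial J_e$. (5) $\nu=\alpha-1$ and $\kappa=2\nu+1=2\alpha-1$.
\end{notation}

\section{Preliminary}\label{sec2}

\subsection{Total positivity and $\alpha$-permanents}

A positive smooth function $g$ on $(0,\infty)^n$ is \MTP{} if and only if $\partial_{y_i}\partial_{y_j}\log g\geq0$ for all $i\neq j$. In particular, the property is unaffected by multiplying $g$ with positive functions of one variable. We use the FKG inequality in the following form.

\begin{theorem}[\cite{KR80}]\label{fkg}
If $\bm Y$ has an \MTP{} density, and $\phi,\psi$ are nonnegative and coordinatewise nondecreasing, then $\mathbb E[\phi(\bm Y)\psi(\bm Y)]\geq\mathbb E[\phi(\bm Y)]\,\mathbb E[\psi(\bm Y)]$.
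\end{theorem}

For $\bm k\in\mathbb N^n$, let $G[\bm k]$ be obtained from $G$ by repeating the $i$-th row and column $k_i$ times.

\begin{theorem}[\cite{VJ}]\label{moments}
If $\bm Y$ has density $g_{\alpha,Q}$ and $G=Q^{-1}$, then $\mathbb E[\bm Y^{\bm k}]=\per_\alpha(G[\bm k])$.
\end{theorem}

For other positive dependence properties of multivariate gamma and permanental vectors, see Eisenbaum \cite{Eis}, Royen \cite{Royen}, and Edelmann, Richards and Royen \cite{ERR}.

\subsection{Spins and spherical harmonics}\label{subharm}

Let $N=2\alpha$ be a positive integer and let $\sigma_1,\dots,\sigma_n$ be independent uniform points of the unit sphere $S^{N-1}$. The partition function of the $O(N)$ ferromagnet with couplings $J\in\mathcal J_n$ is
\begin{equation}\label{spin}
\mathbb E\exp\Big(2\sum_{i<j}J_{ij}\,\sigma_i\cdot\sigma_j\Big).
\end{equation}
For $N=1,2$, all second derivatives of its logarithm are nonnegative by the inequalities of Griffiths and Ginibre, see \cite{Gin}. For $N\geq3$, Sylvester \cite{Syl} showed that the stronger inequality behind Ginibre's proof is false. See \cite{Abd} for more recent work.

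For any $\alpha>0$ and $l\in\mathbb N$, set
\begin{equation}\label{data}
b_l=\frac{(\kappa)_l}{l!},\qquad d_l=b_l+b_{l-1},\qquad u_l=\frac{l+2\nu}{2l+2\nu},\qquad \lambda_l(K)=\sum_{k\geq0}\frac{K^{2k+l}}{k!\,(\alpha)_{k+l}},
\end{equation}
with the conventions $b_{-1}=0$ and $u_0=1$. Then
\begin{equation}\label{bd}
b_l=d_lu_l,\qquad b_{l-1}=d_l(1-u_l).
\end{equation}
Moreover, $\lambda_l(K)=\Gamma(\alpha)K^{-\nu}I_{l+\nu}(2K)$, where $I_\mu$ is the modified Bessel function. Recall that
\begin{equation}\label{hankel}
I_\mu(x)=\frac{e^x}{\sqrt{2\pi x}}\Big(1-\frac{4\mu^2-1}{8x}+O(x^{-2})\Big),\qquad x\to+\infty.
\end{equation}

Now let $N=2\alpha\geq3$ be an integer. The following facts are classical, see \cite[Chapter 9]{AAR}. Let $\Pi_l$ be the orthogonal projection of $L^2(S^{N-1})$, with the uniform probability measure, onto the spherical harmonics of degree $l$. It has rank $d_l$ and kernel $d_lP_l(\sigma\cdot\sigma')$, where the Gegenbauer polynomials $P_l$ satisfy
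\[
P_l(1)=1,\qquad sP_l(s)=u_lP_{l+1}(s)+(1-u_l)P_{l-1}(s).
\]
The operator with kernel $e^{2K\sigma\cdot\sigma'}$ is $\sum_l\lambda_l(K)\Pi_l$.

Write $\sigma^a$ for multiplication by the $a$-th coordinate. The operator $\sum_a\sigma^a\Pi_l\sigma^a$ has kernel $s\,d_lP_l(s)$ with $s=\sigma\cdot\sigma'$. By the recurrence and \eqref{bd},
\begin{equation}\label{sandwich}
\sum_{a=1}^N\sigma^a\Pi_l\sigma^a=(1-u_{l+1})\Pi_{l+1}+u_{l-1}\Pi_{l-1},
\end{equation}
where the last term is absent for $l=0$. Finally, $\Pi_k\sigma^a\Pi_l=0$ unless $|k-l|=1$.

\section{Variation of the spin dimension}\label{sec3}

\subsection{Definition and rationality}\label{subdef}

Expanding the $O(N)$ model in loops, so that $N$ becomes a real parameter, is a standard device, see \cite{BFS}. We use it in the following form. For $J\in\mathcal J_n$ and $X=\diag(\bm x)$, define $c_{\bm k}(J)$ by
\begin{equation}\label{loops}
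\det(I-XJ)^{-\alpha}=\exp\Big(\alpha\sum_{m\geq2}\frac{\tr\big((XJ)^m\big)}m\Big)=\sum_{\bm k\in\mathbb N^n}c_{\bm k}(J)\,\bm x^{\bm k}.
\end{equation}
Then $c_{\bm k}(J)$ is a polynomial in $\alpha$ and the $J_e$ with nonnegative coefficients. Every monomial $\prod_eJ_e^{m_e}$ in it satisfies
\begin{equation}\label{degree}
\sum_{e\ni i}m_e=2k_i,\qquad i=1,\dots,n.
\end{equation}

\begin{definition}
For $\alpha>0$, we set $\displaystyle Z_\alpha(J)=\sum_{\bm k\in\mathbb N^n}\frac{c_{\bm k}(J)}{(\alpha)_{k_1}\cdots(\alpha)_{k_n}}$.
\end{definition}

By Cauchy's estimates, $c_{\bm k}(J)$ grows at most exponentially in $\bm k$, locally uniformly for complex $J$. Hence $Z_\alpha$ is entire. Clearly $Z_\alpha\geq1$ and $\partial_eZ_\alpha\geq0$ on $\mathcal J_n$. For $\bm y\in[0,\infty)^n$, let $J^{\bm y}$ have entries $J_{ij}\sqrt{y_iy_j}$. By \eqref{degree}, $c_{\bm k}(J^{\bm y})=c_{\bm k}(J)\bm y^{\bm k}$, so $Z_\alpha(J^{\bm y})$ is entire in $\bm y$.

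\begin{lemma}\label{basic}
(1) If $Q=\diag(\bm a)-J$ is a symmetric $M$-matrix with $J\in\mathcal J_n$, then
\[
g_{\alpha,Q}(\bm y)=(\det Q)^\alpha\,Z_\alpha(J^{\bm y})\prod_{i=1}^n\frac{y_i^{\alpha-1}e^{-a_iy_i}}{\Gamma(\alpha)}.
\]
In particular, $g_{\alpha,Q}$ is \MTP{} if and only if $\bm y\mapsto Z_\alpha(J^{\bm y})$ is.

\noindent(2) If $N=2\alpha$ is an integer, then $Z_\alpha(J)$ equals \eqref{spin}.

\noindent(3) Every Taylor coefficient of $Z_\alpha$ at $J=0$ is a rational function of $\alpha$ without poles in $(0,\infty)$.
\end{lemma}

\begin{proof}
Put $x_i=(a_i+t_i)^{-1}$. Integrating term by term, the Laplace transform of the right-hand side in (1) is
\[
(\det Q)^\alpha\prod_ix_i^\alpha\sum_{\bm k}c_{\bm k}(J)\bm x^{\bm k}=(\det Q)^\alpha\det\big(Q+\diag(\bm t)\big)^{-\alpha}.
\]
The series converges because the nonnegative matrix $XJ$ has spectral radius less than one, as $Q$ is positive definite. This proves (1).

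For (2), choose $\bm a$ so large that $Q=\diag(\bm a)-J$ is positive definite. Let $(\varphi_1,\dots,\varphi_n)\in(\mathbb R^N)^n$ have the Gaussian density $(\pi^{-n}\det Q)^\alpha\exp(-\sum_{i,j}Q_{ij}\,\varphi_i\cdot\varphi_j)$. A Gaussian integral shows that $(|\varphi_i|^2)_i$ has density $g_{\alpha,Q}$. Now write $\varphi_i=\sqrt{y_i}\,\sigma_i$ and compare with (1).

By \eqref{degree}, a monomial in $J$ occurs in at most one $c_{\bm k}$. This gives (3).
\end{proof}

\begin{remark}\label{transfer}
Suppose that two entire functions depend on $\alpha>0$, and that their Taylor coefficients are rational in $\alpha$ without poles in $(0,\infty)$. If they agree whenever $2\alpha\geq3$ is an integer, then they agree for all $\alpha>0$. So identities for $Z_\alpha$ can be proved by computing with actual spins. Inequalities do not transfer in this way.
\end{remark}

\subsection{Total positivity and the Griffiths inequality}

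\begin{proposition}\label{probe}
Let $J\in\mathcal J_n$ and let $e,f$ be two-element subsets of $\{1,\dots,n\}$. Extend $J$ to $\widetilde J\in\mathcal J_{n+2}$ by joining the vertex $n+1$ to the two elements of $e$, and the vertex $n+2$ to the two elements of $f$, with couplings $1$. Then
\begin{equation}\label{probeeq}
\partial_p\partial_q\log Z_\alpha\big(\widetilde J^{(1,\dots,1,p,q)}\big)\Big|_{p=q=0}=\alpha^{-2}\,\partial_e\partial_f\log Z_\alpha(J).
\end{equation}
Consequently, if $\partial_e\partial_f\log Z_\alpha(J)<0$, then $g_{\alpha,Q}$ is not \MTP{} for any positive definite matrix of the form $Q=\diag(\bm a)-\widetilde J$.
\end{proposition}

\begin{proof}
We claim that, modulo $p^2$ and $q^2$,
\[
Z_\alpha\big(\widetilde J^{(1,\dots,1,p,q)}\big)\equiv\Big(1+\frac p\alpha(2+\partial_e)\Big)\Big(1+\frac q\alpha(2+\partial_f)\Big)Z_\alpha(J).
\]
By Remark \ref{transfer}, we may assume that $N=2\alpha$ is an integer. Let $e=\{i,j\}$. Integrating out the spin $\sigma_{n+1}$ in \eqref{spin} produces the factor
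\[
\mathbb E_{\sigma_{n+1}}e^{2\sqrt p\,\sigma_{n+1}\cdot(\sigma_i+\sigma_j)}=1+\frac p\alpha|\sigma_i+\sigma_j|^2+O(p^2)=1+\frac p\alpha(2+2\sigma_i\cdot\sigma_j)+O(p^2).
\]
The operator $\partial_e$ inserts $2\sigma_i\cdot\sigma_j$ into \eqref{spin}. The same applies to $\sigma_{n+2}$ and $f$, and the claim follows. Taking the logarithm gives \eqref{probeeq}.

If \eqref{probeeq} is negative, the mixed derivative stays negative for small $p,q>0$. We conclude by Lemma \ref{basic}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Proposition \ref{probe} gives (a)$\Rightarrow$(b).

\noindent\textit{Step 1: (b)$\Rightarrow$(a).} For $i\neq j$, the chain rule gives
\[
4y_iy_j\,\partial_{y_i}\partial_{y_j}\log Z_\alpha(J^{\bm y})=J^{\bm y}_{ij}\,(\partial_{\{i,j\}}\log Z_\alpha)(J^{\bm y})+\sum_{e\ni i}\sum_{f\ni j}J^{\bm y}_eJ^{\bm y}_f\,(\partial_e\partial_f\log Z_\alpha)(J^{\bm y}).
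\]
Under (b), all terms are nonnegative.

\noindent\textit{Step 2: (a)$\Rightarrow$(c).} The probability density proportional to $g_{\alpha,Q}(\bm y)\prod_{i\in S\cap T}y_i$ is \MTP. Apply Theorem \ref{fkg} to it, with the functions $\prod_{i\in S\setminus T}y_i$ and $\prod_{i\in T\setminus S}y_i$. By Theorem \ref{moments}, the result is \eqref{kot}.

\noindent\textit{Step 3: (c)$\Rightarrow$(a).} Let $G=Q^{-1}$ and $\bm k,\bm k'\in\mathbb N^n$, and put $\bm m=\bm k\vee\bm k'$. For $\varepsilon>0$, the quadratic form
\[
\sum_{i,j}Q_{ij}\varphi_i\varphi_j+\frac1\varepsilon\sum_{i=1}^n\sum_{r=1}^{m_i}(\psi_{ir}-\varphi_i)^2
\]
is given by a symmetric $M$-matrix. The block of its inverse corresponding to the variables $\psi_{ir}$ is $G[\bm m]+\varepsilon I$. Apply \eqref{kot} with $S=\{(i,r)\mid r\leq k_i\}$ and $T=\{(i,r)\mid r\leq k_i'\}$, and let $\varepsilon\to0$. By Theorem \ref{moments}, the moments $M(\bm k)$ of $g_{\alpha,Q}$ satisfy
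\begin{equation}\label{lattice}
M(\bm k\vee\bm k')M(\bm k\wedge\bm k')\geq M(\bm k)M(\bm k').
\end{equation}

This holds for every symmetric $M$-matrix, in particular for $Q+tI$ with $t>0$. The density $g_{\alpha,Q+tI}$ is proportional to $e^{-t\sum_iy_i}g_{\alpha,Q}$. Therefore \eqref{lattice} also holds for
\[
M_t(\bm k)=\int g_{\alpha,Q}(\bm z)\prod_{i=1}^n\frac{t^{k_i+1}z_i^{k_i}e^{-tz_i}}{k_i!}\,\mathrm d\bm z.
\]
Fix $\bm y\in(0,\infty)^n$ and take $k_i=\lfloor ty_i\rfloor$. As $t\to\infty$, the product in the integral is a probability density that concentrates at $\bm y$, and it tends to zero uniformly outside every neighborhood of $\bm y$. Since $g_{\alpha,Q}$ is continuous and integrable, $M_t(\bm k)\to g_{\alpha,Q}(\bm y)$. Rounding down commutes with $\vee$ and $\wedge$, so $g_{\alpha,Q}$ is \MTP.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Take $n=2$, $e=f=\{1,2\}$ and $J_e=K$. Then $\det(I-XJ)=1-x_1x_2K^2$, so $Z_\alpha(J)=\lambda_0(K)$. By \eqref{hankel},
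\[
\log\lambda_0(K)-2K=\big(\tfrac12-\alpha\big)\log K+O(1),\qquad K\to\infty.
\]
For $\alpha<1/2$, this function tends to $+\infty$ and is $o(K)$, so it is not convex on $(0,\infty)$. Hence $\partial_e^2\log Z_\alpha(J)<0$ for some $K>0$. Proposition \ref{probe} gives a counterexample of size $4$.
\end{proof}

\section{The case $1/2<\alpha<1$}\label{sec4}

Throughout this section, unless stated otherwise, $1/2<\alpha<1$. Thus $-1/2<\nu<0$, $0<\kappa<1$ and $0<b_l\leq1$.

Let $L\geq1$ and $K>0$. On the vertex set $\mathbb Z/4L\mathbb Z$, let $J_{L,K}$ be the cycle with couplings $K$ on the pairs $\{i,i+1\}$ and $0$ on all other pairs. We consider the two crossing diameters
\[
e=\{0,2L\},\qquad f=\{L,3L\}.
\]
Our goal is to choose $L$ and $K$ such that $\partial_e\partial_f\log Z_\alpha(J_{L,K})<0$.

There are three steps. We first compute this derivative exactly, see Lemma \ref{L1}. We then let $L\to\infty$ with $\tau=L/K$ fixed, see Lemma \ref{L2}. Finally, we expand the limit as $\tau\to0$, see Lemmas \ref{L3}--\ref{L5}. The terms up to order $\tau^2$ cancel, and the next one has the sign of $\nu\kappa$.

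\begin{lemma}\label{L1}
Put $w_l=\lambda_l(K)^L$. At $J=J_{L,K}$ we have
\begin{align*}
Z_\alpha&=\sum_{l\geq0}d_lw_l^4,\qquad\qquad \tfrac12\partial_eZ_\alpha=\tfrac12\partial_fZ_\alpha=2\sum_{l\geq0}b_lw_l^2w_{l+1}^2,\\
\tfrac14\partial_e\partial_fZ_\alpha&=2\sum_{l\geq0}b_l(u_l-u_{l+1})w_l^2w_{l+1}^2+4\sum_{l\geq1}b_{l-1}u_l\,w_{l-1}w_l^2w_{l+1}.
\end{align*}
\end{lemma}

Put $x_l=l+\nu$. For $\tau>0$, define
\begin{gather*}
A(\tau)=\sum_{l\geq0}d_le^{-\tau x_l^2},\qquad B(\tau)=2\sum_{l\geq0}b_le^{-\tau(x_l+1/2)^2},\\
U(\tau)=2\sum_{l\geq0}b_l(u_l-u_{l+1})e^{-\tau x_lx_{l+1}}+4\sum_{l\geq1}b_{l-1}u_le^{-\tau x_l^2}.
\end{gather*}

\begin{lemma}\label{L2}
For every $\tau>0$,
\[
\lim_{L\to\infty}\partial_e\partial_f\log Z_\alpha(J_{L,L/\tau})=4e^{-\tau/2}\Big(\frac{U(\tau)}{A(\tau)}-\frac{B(\tau)^2}{A(\tau)^2}\Big).
\]
\end{lemma}

Define polynomials $\beta_k$ by $(h/\sinh h)^\gamma=\sum_k\beta_k(\gamma)h^{2k}$. Then $\beta_0=1$ and
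\[
\beta_1(\gamma)=-\frac\gamma6,\qquad\beta_2(\gamma)=\frac{\gamma(5\gamma+2)}{360},\qquad\beta_3(\gamma)=-\frac{\gamma(35\gamma^2+42\gamma+16)}{45360}.
\]

\begin{lemma}\label{L3}
Let $C=2^{1-\kappa}\sqrt\pi/\Gamma(\alpha)$. As $\tau\to0^+$, there are asymptotic expansions to all orders
\[
A(\tau)\sim C\tau^{-\kappa/2}\sum_{k\geq0}A_k\tau^k,\qquad B(\tau)\sim C\tau^{-\kappa/2}\sum_{k\geq0}B_k\tau^k,
\]
where
\[
A_k=\beta_k(2\nu)\prod_{j=1}^{k}(\nu-j),\qquad B_k=\beta_k(2\nu+1)\prod_{j=0}^{k-1}(\nu-j).
\]
\end{lemma}

\begin{lemma}\label{L4}
For every $\tau>0$,
\[
U(\tau)=A(\tau)+\int_0^\tau\Big(\nu^2A(t)-\frac\nu2e^{t/4}B(t)\Big)\,\mathrm dt.
\]
\end{lemma}

\begin{lemma}\label{L5}
As $\tau\to0^+$,
\[
\frac{U(\tau)}{A(\tau)}-\frac{B(\tau)^2}{A(\tau)^2}=\frac{(\alpha-1)(2\alpha-1)}{96}\,\tau^3+O(\tau^4).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
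The coefficient in Lemma \ref{L5} is negative for $1/2<\alpha<1$. Fix $\tau$ so small that $U/A-B^2/A^2<0$. By Lemma \ref{L2}, $\partial_e\partial_f\log Z_\alpha(J_{L,L/\tau})<0$ for all large $L$. Proposition \ref{probe} then gives a symmetric $M$-matrix $Q$ of size $4L+2$ such that $g_{\alpha,Q}$ is not \MTP. Its graph is a cycle with two crossing chords, each subdivided once. This is a subdivision of $K_4$, which proves (2).

Part (1) was proved in Section \ref{sec3}, and the cases $\alpha=1/2,1$ are Theorem \ref{known}. Corollary \ref{cor} follows from Theorem \ref{main} and Theorem \ref{equiv}.
\end{proof}

\begin{remark}
In terms of $N=2\alpha$, the coefficient in Lemma \ref{L5} is $(N-1)(N-2)/192$, and $(N-1)(N-2)$ is the scalar curvature of $S^{N-1}$. The factor $N-2$ is familiar from the low temperature expansion of the $O(N)$ model \cite{Pol}.
\end{remark}

It remains to prove the five lemmas.

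\begin{proof}[Proof of Lemma \ref{L1}]
For every $\alpha>0$ and complex $K$, we have $|\lambda_l(K)|\leq|K|^l\lambda_0(|K|)/(\alpha)_l$. So the right-hand sides are entire in $K$, and each of their Taylor coefficients involves only finitely many $l$. By Remark \ref{transfer}, it suffices to prove the identities when $N=2\alpha\geq3$ is an integer.

Let $W=\sum_lw_l\Pi_l$. This is the $L$-th power of the operator with kernel $e^{2K\sigma\cdot\sigma'}$. By Lemma \ref{basic}(2),
\[
Z_\alpha=\tr W^4,\qquad\tfrac12\partial_eZ_\alpha=\sum_a\tr(\sigma^aW^2\sigma^aW^2),\qquad\tfrac14\partial_e\partial_fZ_\alpha=\sum_{a,b}\tr(\sigma^aW\sigma^bW\sigma^aW\sigma^bW),
\]
and $\partial_fZ_\alpha=\partial_eZ_\alpha$ by symmetry. By \eqref{sandwich} and \eqref{bd}, $\sum_a\tr(\sigma^a\Pi_k\sigma^a\Pi_l)$ equals $b_{\min(k,l)}$ if $|k-l|=1$, and vanishes otherwise. This gives the formulas for $Z_\alpha$ and its first derivatives.

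For the last formula, set
\[
T(i,j,k,l)=\sum_{a,b}\tr(\sigma^a\Pi_i\sigma^b\Pi_j\sigma^a\Pi_k\sigma^b\Pi_l).
\]
It is invariant under cyclic permutations of its arguments, and it vanishes unless cyclically consecutive arguments differ by one. So only the two rotations of $(k,k+1,k,k+1)$ and the four rotations of $(k,k+1,k,k-1)$ contribute.

Since $\sum_i\Pi_i=I$ and $\sigma^a\sigma^b=\sigma^b\sigma^a$, formula \eqref{sandwich} gives, for $l=k\pm1$,
\[
\sum_iT(i,k+1,k,l)=\sum_b\tr\Big(\sigma^b\Big(\sum_a\sigma^a\Pi_{k+1}\sigma^a\Big)\Pi_k\sigma^b\Pi_l\Big)=u_k\,b_{\min(k,l)}.
\]
If $l=k-1$, only $i=k$ contributes, so $T(k,k+1,k,k-1)=u_kb_{k-1}$. If $l=k+1$, only $i=k$ and $i=k+2$ contribute, and the second term is $T(k+1,k+2,k+1,k)=u_{k+1}b_k$. Hence $T(k,k+1,k,k+1)=b_k(u_k-u_{k+1})$. Summing over all rotations gives the formula.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Let $\mu=x_l>-1/2$ and $x=2K=2L/\tau$, and put
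\[
r_l=\frac{\lambda_{l+1}(K)}{\lambda_l(K)}=\frac{I_{\mu+1}(x)}{I_\mu(x)}.
\]
By \eqref{hankel}, $r_l=1-(2\mu+1)/(2x)+O(x^{-2})$. Hence $r_l^L\to e^{-\tau(2\mu+1)/4}$. Since $2\mu+1=x_{l+1}^2-x_l^2$, for each fixed $l$ we get
\begin{equation}\label{heat}
w_l/w_0\longrightarrow e^{-\tau(x_l^2-x_0^2)/4}.
\end{equation}

We also need a bound that is uniform in $L$. By Poisson's integral, $x^{-\mu}I_\mu(x)$ is a constant multiple of $\int_{-1}^1e^{xs}(1-s^2)^{\mu-1/2}\,\mathrm ds$, and its derivative is $x^{-\mu}I_{\mu+1}(x)$. So $r_l=\langle s\rangle$, where $\langle\cdot\rangle$ is the average with weight $e^{xs}(1-s^2)^{\mu-1/2}$ on $[-1,1]$. Integrating the derivative of $e^{xs}(1-s^2)^{\mu+1/2}$ over $[-1,1]$ gives
\[
(2\mu+1)r_l=x\langle1-s^2\rangle\leq2x(1-r_l).
\]
Thus $r_l^{-1}\geq1+\tau(2\mu+1)/(4L)$. By Bernoulli's inequality,
\[
0<w_l/w_0\leq\prod_{i=0}^{l-1}\Big(1+\frac{\tau(2i+\kappa)}4\Big)^{-1}.
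\]

This bound is summable, and the coefficients in Lemma \ref{L1} are bounded. So we may divide the three series by $w_0^4$ and pass to the limit term by term. The constant $e^{\tau x_0^2/4}$ in \eqref{heat} cancels in $\partial_e\partial_f\log Z_\alpha$, so in the limit we may replace $w_l$ by $e^{-\tau x_l^2/4}$. With this replacement,
\[
w_l^2w_{l+1}^2=e^{-\tau/4}e^{-\tau(x_l+1/2)^2}=e^{-\tau/2}e^{-\tau x_lx_{l+1}},\qquad w_{l-1}w_l^2w_{l+1}=e^{-\tau/2}e^{-\tau x_l^2}.
\]
The three series of Lemma \ref{L1} become $A$, $e^{-\tau/4}B$ and $e^{-\tau/2}U$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
For $\operatorname{Re}h>0$, the binomial series gives
\[
\sum_ld_le^{-2hx_l}=2\cosh h\,(2\sinh h)^{-\kappa},\qquad2\sum_lb_le^{-2h(x_l+1/2)}=2(2\sinh h)^{-\kappa},
\]
with the branches that are positive for $h>0$. Write $z=1+\sqrt{-1}\,\theta$. For real $x$,
\[
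e^{-\tau x^2}=\frac1{\sqrt\pi}\int_{\mathbb R}e^{z^2-2\sqrt\tau zx}\,\mathrm d\theta.
\]
Insert this into the definitions of $A$ and $B$. By absolute convergence, each of $A(\tau)$ and $B(\tau)$ equals
\[
\frac{2^{1-\kappa}\tau^{-\kappa/2}}{\sqrt\pi}\int_{\mathbb R}e^{z^2}z^{-\kappa}\,\Psi(\sqrt\tau z)\,\mathrm d\theta,
\]
where $\Psi(h)=(h/\sinh h)^\kappa\cosh h$ for $A$, and $\Psi(h)=(h/\sinh h)^\kappa$ for $B$.

Let $\tau\leq1$ and $h=\sqrt\tau z$. Then $|\sinh h|\geq\sqrt\tau$ and $|\cosh h|\leq\cosh1$, so $|\Psi(h)|\leq2|z|^\kappa$. Since $|e^{z^2}|=e^{1-\theta^2}$, the range $|h|>1$ contributes $O(\tau^m)$ for every $m$. On $|h|\leq1$, the function $\Psi$ is holomorphic and even. Hence we obtain the full asymptotic expansion by integrating its Taylor series term by term.

The substitution $\zeta=z^2$ and Hankel's formula for $1/\Gamma$ give
\[
\int_{\mathbb R}e^{z^2}z^{2k-\kappa}\,\mathrm d\theta=\frac\pi{\Gamma(\alpha-k)}=\frac\pi{\Gamma(\alpha)}\prod_{j=0}^{k-1}(\nu-j).
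\]
This proves the formula for $B_k$. For $A_k$, note that
\[
\cosh h\,(\sinh h)^{-\kappa}=-\frac1{2\nu}\frac{\mathrm d}{\mathrm dh}(\sinh h)^{-2\nu}=h^{-\kappa}\sum_k\frac{\nu-k}\nu\,\beta_k(2\nu)h^{2k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
Put $v_l=2u_l-1=\nu/x_l$. By \eqref{bd},
\[
4b_{l-1}u_l=d_l(1-v_l^2),\qquad d_lv_l=b_l-b_{l-1}.
\]
Also $2(u_l-u_{l+1})=v_l-v_{l+1}=\nu/(x_lx_{l+1})$. Therefore
\[
U(\tau)-A(\tau)=\nu\sum_{l\geq0}\frac{b_l}{x_lx_{l+1}}e^{-\tau x_lx_{l+1}}-\nu^2\sum_{l\geq0}\frac{d_l}{x_l^2}e^{-\tau x_l^2}.
\]
For $\tau>0$, the derivative of the right-hand side is $\nu^2A-\frac\nu2e^{\tau/4}B$. This is integrable at $0$ by Lemma \ref{L3}. Both series converge uniformly for $\tau\in[0,1]$, so it remains to show that their difference vanishes at $\tau=0$. Its partial sums telescope:
\[
\sum_{l=0}^m\big(b_l(v_l-v_{l+1})-(b_l-b_{l-1})v_l\big)=-b_mv_{m+1}\longrightarrow0.\qedhere
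\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L5}]
By Lemmas \ref{L3} and \ref{L4}, the functions $A,B,U$ have asymptotic expansions in $\tau^{-\kappa/2}\mathbb R[[\tau]]$. In this proof, the same letters denote these formal series. They satisfy
\[
U'=A'+\nu^2A-\frac\nu2e^{\tau/4}B.
\]
Put $R=B/A$ and $\Delta=U-AR^2$. We must compute $\Delta/A$. We have
\begin{equation}\label{E}
E:=\frac{\Delta'}A=\frac{A'}A(1-R^2)-(R^2)'+\nu^2-\frac\nu2e^{\tau/4}R.
\end{equation}

\noindent\textit{Step 1: The series in \eqref{E}.} Lemma \ref{L3} gives $A_0=B_0=1$ and
\begin{align*}
A_1&=-\frac{\nu(\nu-1)}3,\qquad A_2=\frac{\nu(\nu-1)(\nu-2)(5\nu+1)}{90},\\
A_3&=-\frac{\nu(\nu-1)(\nu-2)(\nu-3)(35\nu^2+21\nu+4)}{5670},\\
B_1&=-\frac{\nu(2\nu+1)}6,\qquad B_2=\frac{\nu(\nu-1)(2\nu+1)(10\nu+7)}{360},\\
B_3&=-\frac{\nu(\nu-1)(\nu-2)(2\nu+1)(140\nu^2+224\nu+93)}{45360}.
\end{align*}
Writing $R=\sum_kR_k\tau^k$, we find $R_0=1$ and
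\begin{align*}
R_1&=B_1-A_1=-\frac\nu2,\qquad R_2=B_2-A_2-R_1A_1=\frac{\nu(\nu-1)}{24},\\
R_3&=(B_3-A_3-R_1A_2)-R_2A_1\\
&=\nu(\nu-1)\Big(-\frac{(\nu-2)(10\nu+3)}{720}+\frac{\nu(\nu-1)}{72}\Big)=\frac{\nu(\nu-1)(7\nu+6)}{720}.
\end{align*}
Consequently,
\begin{align*}
R^2&=1-\nu\tau+\frac{\nu(4\nu-1)}{12}\tau^2+\frac{\nu(\nu-1)(3-4\nu)}{180}\tau^3+O(\tau^4),\\
e^{\tau/4}R&=1+\frac{1-2\nu}4\tau+\frac{4\nu^2-16\nu+3}{96}\tau^2+O(\tau^3),\\
\frac{A'}A&=-\frac{2\nu+1}{2\tau}-\frac{\nu(\nu-1)}3-\frac{\nu(\nu-1)(4\nu+2)}{45}\tau+O(\tau^2).
\end{align*}

\noindent\textit{Step 2: Cancellation.} Substituting into \eqref{E} and writing $E=\sum_kE_k\tau^k$, we obtain
\begin{align*}
E_0&=-\nu\Big(\nu-\frac12\Big)+\nu^2-\frac\nu2=0,\\
E_1&=\Big(\nu-\frac32\Big)\frac{\nu(4\nu-1)}{12}-\frac{\nu^2(\nu-1)}3-\frac{\nu(1-2\nu)}8=0,\\
E_2&=\frac{\nu(\nu-1)}{180}\Big(\Big(\nu-\frac52\Big)(3-4\nu)+5\nu(4\nu-1)-4\nu(4\nu+2)\Big)-\frac{\nu(4\nu^2-16\nu+3)}{192}\\
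&=-\frac{\nu(\nu-1)}{24}-\frac{\nu(4\nu^2-16\nu+3)}{192}=\frac{\nu(2\nu+1)(5-2\nu)}{192}.
\end{align*}
Thus $\Delta'=CE_2\tau^{2-\kappa/2}+O(\tau^{3-\kappa/2})$. Since $\kappa/2$ is not an integer, the series $\Delta\in\tau^{-\kappa/2}\mathbb R[[\tau]]$ has no constant term, so it is determined by $\Delta'$. As $3-\kappa/2=(5-2\nu)/2$,
\[
\frac\Delta A=\frac{E_2}{3-\kappa/2}\,\tau^3+O(\tau^4)=\frac{\nu(2\nu+1)}{96}\,\tau^3+O(\tau^4).
\]
This is the assertion, because $\nu(2\nu+1)=(\alpha-1)(2\alpha-1)$.
\end{proof}

\end{document}
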